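# Irrational and uncomputable growth exponents for integer points, via canonical heights

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the known asymptotic formulas for the number of integer solutions of a Diophantine equation in a box of side $B$, the exponent of $B$ is rational. We show that this fails in general, and we determine all exponents that occur. For $\alpha>0$, some equation has $B^{\alpha+o(1)}$ solutions if and only if $\alpha$ is the limit of a computable sequence of rational numbers. Smooth quartic hypersurfaces suffice.

We also exhibit a variety whose counting function grows faster than every power of $\log B$, but more slowly than every positive power of $B$.

## 1. Introduction

### 1.1. Growth of integer points

Let $V\subseteq\mathbb A^m$ be an affine variety, by which we mean the zero set of finitely many polynomials with integer coefficients. Its *counting function* and its *growth exponent* are
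$$N_V(B):=\#\bigl(V(\mathbb Z)\cap[-B,B]^m\bigr),\qquad \beta(V):=\limsup_{B\to\infty}\frac{\log N_V(B)}{\log B}.$$
The circle method [Bir62], harmonic analysis on homogeneous spaces [DRS93] and height zeta functions [CT12] all lead to formulas $N_V(B)\sim cB^a(\log B)^b$ with $a\in\mathbb Q$. In the programme begun by Batyrev and Manin [BM90], the number $a$ is read off from the geometry of divisors.

Two basic questions concern arbitrary $V$ with infinitely many integer points. Is $\beta(V)$ always rational? And, as Silverman asked [Sil95], is $\log\log N_V(B)$ always asymptotic to either $\log\log B$ or $\log\log\log B$? We answer both in the negative.

### 1.2. Main result

A sequence of rational numbers is *computable* if an algorithm prints its terms in order. No rate of convergence is assumed below.

**Theorem 1.1.** *Let $\alpha>0$ be a real number.*

1. *There is an affine variety $V$ with $\beta(V)=\alpha$ if and only if $\alpha$ is the upper limit of a computable sequence of rational numbers.*
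2. *There is an affine variety $V$ with $N_V(B)=B^{\alpha+o(1)}$ if and only if $\alpha$ is the limit of a computable sequence of rational numbers.*

*In both cases, $V$ can be taken to be a smooth, geometrically irreducible quartic hypersurface.*

*Remark 1.2.* Item (2) applies to $\sqrt2$, to $\pi$, and to uncomputable numbers such as Chaitin's halting probability. The class in (1) is strictly larger than the class in (2), see [ZW01]. In particular, $\log N_V(B)/\log B$ need not converge.

These exponents cannot be removed by discarding accumulating subvarieties.

**Corollary 1.3.** *For every $\alpha$ as in Theorem 1.1(1), there is a geometrically irreducible affine variety $Z$ such that the integer points in any dense Zariski open subset of $Z$ have growth exponent $\alpha$.*

*Remark 1.4.* The construction uses positive definite quadratic forms in an essential way. It says nothing about rational points on projective varieties, and does not contradict the conjectures of [BM90].

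#### 1.2.1. Earlier results

We know of no earlier variety for which $\beta(V)$ was shown to be irrational. The closest results concern Markoff–Hurwitz equations. After exceptional solutions are discarded, their solutions grow like a power of $\log B$ whose exponent need not be an integer, by Baragar [Bar98] and Gamburd–Magee–Ronan [GMR19].

Hausdorff dimensions occur as exponents of $B$ for orbits of thin groups [KO11], but such an orbit is only a small part of the integer points of its Zariski closure. For rational points, Lehmann–Tanimoto [LT26] recently found a threefold with big anticanonical divisor whose growth rate exceeds the predicted one.

In form, Theorem 1.1 resembles the description of the entropies of multidimensional shifts of finite type by Hochman–Meyerovitch [HM10].

### 1.3. A variety of intermediate growth

The second question has an elementary answer.

**Theorem 1.5.** *Let $V\subset\mathbb A^8$ be given by*
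$$x^2-2y^2=-1,\qquad X^2-2y^2(2x+3y)^2z^2=-1,\qquad w_1^2+w_2^2+w_3^2+w_4^2=y^2.$$
*Then* $\log N_V(B)=2\sqrt{\log(1+\sqrt2)\cdot\log B}+O(\log\log B)$.

### 1.4. Canonical heights

The varieties behind Theorem 1.1 are fibred over a power of an elliptic curve $E$ with $E(\mathbb Q)=\mathbb Z\cdot G$. Only $(\log B)^{O(1)}$ fibres contribute to $N_V(B)$, so the largest fibre determines the exponent.

The logarithmic height of $nG$ is $cn^2+O(1)$. Comparing heights therefore lets us impose any quadratic inequalities on the indices $n$, while all auxiliary unknowns stay polynomially bounded in the coordinates of the points. This bound is essential, because the much larger witnesses of the usual Diophantine definition of exponentiation would destroy the exponent. We use the Davis–Putnam–Robinson–Matiyasevich theorem only on the indices, where its witnesses are negligible.

Two ideas are borrowed from work on Hilbert's tenth problem. Garcia-Fritz–Pasten–Vidaux [GPV] used height comparisons to do arithmetic on indices. Recovering an index from a congruence in the formal group goes back to Denef [Den78] and Poonen [Poo02].

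## 2. Notation and standard facts

### 2.1. Systems

We write $\|\cdot\|$ for the maximum norm and $|\cdot|$ for the Euclidean norm. A *system* is a finite list of equations $f=0$ and inequalities $g\ge0$, where $f$ and $g$ are polynomials over $\mathbb Z$. Solutions are always taken in integers. A system is *quadratic* if all degrees are at most two. An *affine form* is a polynomial over $\mathbb Z$ of degree at most one.

**Observation 2.1** (Skolem's substitution). Given a system, introduce a new unknown for each monomial of degree at least two that divides a monomial of the system, and define it as a product of two earlier unknowns. This gives a quadratic system whose solutions correspond bijectively to the original ones.

**Fact 2.2** (Jacobi). *An odd number $m\ge1$ has $r_4(m)=8\sum_{d\mid m}d$ representations as a sum of four squares. Hence*
$$8m\le r_4(m)\le 8m(1+\log m).$$

In particular, an integer $g$ is non-negative if and only if $2g+1$ is a sum of four squares.

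### 2.2. The elliptic curve

Let $E$ be the curve $y^2=x^3-2$. It is classical that $E(\mathbb Q)$ is infinite cyclic. Fix a generator $G$.

**Definition 2.3** (Codes). A *code* is a solution $(a,b,d,u,v)$ of
$$b^2=a^3-2d^6,\qquad ua+vd=1,\qquad a^2-v^2\ge0.$$
It *represents* the point $[ad:b:d^3]\in E(\mathbb Q)$.

A code with $d=0$ has $a=1$ and represents the origin. Any other code represents $(a/d^2,b/d^3)$, written in lowest terms, and has $a>d^2$. Thus $a$ is the naive height of the $x$-coordinate. Let $a_n$ and $d_n$ be the values of $a$ and $|d|$ for the point $nG$.

**Observation 2.4.** A point determines $(a,b,d)$ up to a common sign of $b$ and $d$. These determine $v$ modulo $a$, and $v$ determines $u$. Every point of $E(\mathbb Q)$ therefore has at most six codes, and at least one code with $|v|\le a/2$. All entries of a code have absolute value at most $2a^2$.

**Fact 2.5** (Néron–Tate and Siegel, [Sil09, VIII.9.3 and IX.3.3]). *There are constants $c,C_0>0$ such that*
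$$|\log a_n-cn^2|\le C_0\qquad\text{for all }n\in\mathbb Z.$$
*Moreover, $\log d_n^2\sim\log a_n$ as $n\to\infty$.*

### 2.3. Diophantine representations

Set $\exp_0(k):=k$ and $\exp_{h+1}(k):=2^{\exp_h(k)}$. A set $R\subseteq\mathbb N^m$ is *elementary* if, for some $h$, membership of $a$ can be decided in time $O(\exp_h(\|a\|))$.

**Fact 2.6** (DPRM with bounds). *Let $R\subseteq\mathbb N^m$ be elementary. There are a polynomial $P$ over $\mathbb Z$ and a number $h$ such that $a\in R$ if and only if $P(a,w)=0$ for some $w\in\mathbb N^s$. If $a\in R$, then $w$ can be chosen with $\|w\|\le\exp_h(\|a\|)$.*

Indeed, the DPRM theorem is provable in $I\Delta_0+\exp$ by [GD82], and Parikh's theorem [Par71] bounds the witnesses by a tower of fixed height. See [AM75] for explicit bounds.

## 3. Lifting quadratic systems

This section replaces a quadratic system in unknowns $n_1,\dots,n_r$ by a system in the coordinates of the points $n_iG$.

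**Proposition 3.1** (Lifting). *Let $S\subseteq\mathbb Z^r$ be the solution set of a quadratic system. There are a finite set $\mathcal L$ of affine forms, containing all $n_i$ and all $n_i\pm n_j$ with $i<j$, and a system $\Sigma$ with the following properties.*

1. *The solutions of $\Sigma$ are exactly the families of codes that represent $(\ell(n)G)_{\ell\in\mathcal L}$ for some $n\in S$. We say that such a solution lies over $n$.*
2. *Every solution $s$ over $n$ satisfies $\log\|s\|=O(1+|n|^2)$.*
3. *Let $g_1,\dots,g_e\ge0$ be the inequalities of $\Sigma$. There is a sum $Q$ of squares of integral linear forms such that, for all $n\in S$,*
$$\log\sum_{s\text{ over }n}\ \prod_{j=1}^e r_4\bigl(2g_j(s)+1\bigr)=c\,Q(n)+O(1+|n|).$$

*Proof.* Replacing each equation by two inequalities, we may assume that $S$ is defined by inequalities $q\ge0$.

**Step 1: Comparison of heights.** Fix one of the polynomials $q$. Apply the identity $2\xi\eta=(\xi+\eta)^2-\xi^2-\eta^2$, with $\xi,\eta\in\{1,n_1,\dots,n_r\}$, to write
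$$2q=\sum_{\ell\in L^+}\ell^2-\sum_{\ell\in L^-}\ell^2,$$
where $L^\pm$ are finite families of affine forms, repetitions allowed. Set $C_1:=C_0\cdot(\#L^++\#L^-)$. Choose an integer $K\ge2\exp(C_1)$, and then an integer $M$ with $2cM^2>C_1+\log K$. Put
$$A^\pm:=\prod_{\ell\in L^\pm}a_{M\ell(n)},\qquad g_q:=KA^+-A^-.$$
Fact 2.5 gives
$$\bigl|\log(A^+/A^-)-2cM^2q(n)\bigr|\le C_1 .$$
If $q(n)\ge0$, then $A^-\le KA^+/2$. If $q(n)\le-1$, then $A^+/A^-<1/K$. Hence
$$q(n)\ge0\ \Rightarrow\ \tfrac12KA^+\le g_q\le KA^+,\qquad q(n)<0\ \Rightarrow\ g_q<0. \tag{3.1.1}$$

**Step 2: The system.** Let $\mathcal L$ consist of the $n_i$, the $n_i\pm n_j$, and the forms $M\ell$ from Step 1, for all $q$. The unknowns of $\Sigma$ are the entries of one code for each member of $\mathcal L$. The codes attached to $n_1,\dots,n_r$ determine a vector $n\in\mathbb Z^r$.

For $\ell=\ell_0+\sum\ell_in_i$, the graph of the morphism
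$$E^r\to E,\qquad (P_i)\mapsto\ell_0G+\sum\ell_iP_i,$$
is closed in $(\mathbb P^2)^{r+1}$ and defined over $\mathbb Q$. Its multihomogeneous equations express that the code attached to $\ell$ represents $\ell(n)G$.

Let $\Sigma$ consist of the conditions of Definition 2.3, these equations, and the inequalities $g_q\ge0$. Item (1) follows from (3.1.1). Item (2) follows from Observation 2.4 and Fact 2.5.

**Step 3: Counting.** There are at most $6^{\#\mathcal L}$ solutions over $n\in S$. Every code has $a^2-v^2\le a^2$, and in at least one solution every code has $a^2-v^2\ge\frac34a^2$. By Fact 2.2 and (3.1.1), the left side of Item (3) equals
$$2\sum_{\ell\in\mathcal L}\log a_{\ell(n)}+\sum_q\log A^+ +O\bigl(\log(2+|n|)\bigr).$$
By Fact 2.5, the main term is $c$ times a sum of squares of affine forms, up to $O(1)$. Dropping the constant terms of these forms gives $Q$. ∎

## 4. From systems to varieties

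We now remove the inequalities, and adjust both the size and the height of the fibres.

**Proposition 4.1** (Prescribed fibres). *Let $S\subseteq\mathbb Z^r$ be the solution set of a quadratic system, and let $0<\gamma_0<\gamma_1$ be rational numbers. There are an affine variety $V$ cut out by polynomials of degree at most two, a surjection $\pi:V(\mathbb Z)\to S$ and a real number $\lambda>0$ such that, for all $n\in S$ and $x\in\pi^{-1}(n)$,*
$$\log\|x\|=\lambda|n|^2+O(1), \tag{4.1.1}$$
$$\log\#\pi^{-1}(n)=\lambda\bigl(\gamma_0|n|^2+(\gamma_1-\gamma_0)n_1^2\bigr)+O(1+|n|). \tag{4.1.2}$$

*Proof.* Let $\Sigma$ and $Q$ be given by Proposition 3.1. Let $D$ be a large positive integer such that $D\gamma_0$ and $D\gamma_1$ are integers, and set $\lambda:=cD$.

**Step 1: Removing the inequalities.** Replace each inequality $g\ge0$ of $\Sigma$ by an equation $2g+1=w_1^2+\dots+w_4^2$ in four new unknowns. The number of solutions over $n\in S$ is now $\exp\bigl(cQ(n)+O(1+|n|)\bigr)$.

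**Step 2: Adjusting the size.** Write $Q=\sum q_{ij}n_in_j$ with a symmetric integer matrix $(q_{ij})$. The form
$$Q+\sum_{i<j}|q_{ij}|\cdot\bigl(n_i-\operatorname{sgn}(q_{ij})\,n_j\bigr)^2$$
is diagonal. For large $D$, the difference
$$D\gamma_0|n|^2+D(\gamma_1-\gamma_0)n_1^2-Q$$
is therefore a sum of squares $\ell^2$, with repetitions, where each $\ell$ is one of the forms $n_i$ or $n_i\pm n_j$.

For each summand, the number $a_{\ell(n)}$ is an unknown of $\Sigma$. Add the equation $2a_{\ell(n)}+1=w_1^2+\dots+w_4^2$ in four new unknowns. This multiplies the number of solutions over $n$ by $\exp\bigl(c\,\ell(n)^2+O(1+|n|)\bigr)$. We obtain (4.1.2).

**Step 3: Adjusting the height.** Apply Observation 2.1 to the equations obtained so far. In a solution over $n$, all unknowns are bounded by $\exp\bigl(C(1+|n|^2)\bigr)$. The constant $C$ is independent of $D$, because Step 2 only adds copies of equations from a fixed finite list. We may therefore assume that $\lambda\ge C$.

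Add an unknown $W$ with $W=\prod_ia_{n_i}^D$, and apply Observation 2.1 to this equation. The new unknowns are determined by the old ones and lie between $1$ and $W$. Since $\log W=\lambda|n|^2+O(1)$, we obtain (4.1.1). ∎

**Lemma 4.2** (Smoothing). *Let $V$ be cut out by polynomials $f_i$ of maximal degree $\delta\ge1$. There is a smooth, geometrically irreducible hypersurface $X$ of degree $2\delta$ with $N_X=N_V$.*

*Proof.* Set $F:=\sum f_i^2$. For an integer $k\ge2$, define $X$ by
$$F(x)+y^2+z(kz-1)=0.$$
All three summands are non-negative on integers, and the last vanishes only for $z=0$. Thus $X(\mathbb Z)=V(\mathbb Z)\times\{(0,0)\}$.

The hypersurface is singular only if $1/(4k)$ is one of the finitely many complex critical values of $F$. Choose $k$ to avoid these. It is reducible over $\mathbb C$ only if $kz^2-z+F$ is a square. This is impossible, because the discriminant $1-4kF$ is non-zero. ∎

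## 5. Quadratic systems with prescribed slope

By Proposition 4.1, the exponent is governed by the behaviour of $n_1^2/|n|^2$ at infinity. For instance, on the cone given by $n_1,n_2\ge0$ and $n_1^2+n_1n_2\le n_2^2$, its upper limit is $(5-\sqrt5)/10$. This already gives an irrational exponent. The next proposition supplies all other values.

**Proposition 5.1** (Prescribed slope). *Let $(\rho_k)$ be a bounded computable sequence of non-negative rational numbers, with upper limit $\rho$. There is a quadratic system whose solution set $S\subseteq\mathbb Z^r$ has the following properties.*

1. *The upper limit of $n_1^2/|n|^2$, as $|n|\to\infty$ in $S$, is at most $\rho^2/(1+\rho^2)$.*
2. *For every large integer $y$, the set $S$ contains a point*
$$n(y)=y\cdot(\rho_{k(y)},1,0,\dots,0)+O(\sqrt y),$$
*where $k(y)$ tends to infinity and takes every sufficiently large value.*

### 5.1. Preparation for the proof

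We must force the index $k$ to grow with $y$, very slowly, and using only small witnesses. The next lemma is closely related to Matiyasevich's problem of finite-fold Diophantine representations. It serves only as a tool, and we claim no priority for it.

**Lemma 5.2.** *There are a quadratic system $\Gamma(k,t)$, with further auxiliary unknowns, an integer $C\ge1$ and a non-decreasing function $\psi:\mathbb N\to\mathbb N$ with the following properties.*

1. *For each $k$, only finitely many values of $t$ occur in solutions.*
2. *For each $t\ge2$, there is a solution of $\Gamma(\psi(t),t)$ whose entries are bounded by $t^C$.*
3. *The function $\psi$ takes every sufficiently large value, and $\psi(t)\le\log_2t$ for large $t$.*

*Proof.* Apply Proposition 3.1 to the set $\{(n,m): n\ge1,\ m=n^2\}$. Let $(a,b,d,\dots)$ and $(a',b',d',\dots)$ be the codes of $nG$ and $n^2G$. Add unknowns $k,t,e$ and the conditions
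$$a'd'b-k\cdot adb'=e\,d^2,\qquad 0\le t\le a'. \tag{5.2.1}$$
Let $\Gamma$ be the quadratic system obtained by Observation 2.1.

**Claim 5.3.** *The equation in (5.2.1) has a solution $e$ if and only if $k\equiv n \pmod{d_n}$.*

*Proof of Claim 5.3.* Let $p$ be a prime dividing $d$. Then $nG$ lies in the kernel of reduction modulo $p$, and so does $n^2G$. Hence $p\mid d'$ and $p\nmid abb'$.

The parameter $z=-x/y$ identifies this kernel with the formal group, where multiplication by $n$ is given by a series in $nT+T^2\mathbb Z[[T]]$, see [Sil09, IV.2.3 and VII.2.2]. We have $z(nG)=-ad/b$ and $z(n^2G)=-a'd'/b'$. It follows that
$$a'd'b\equiv n\cdot adb'\pmod{d^2\mathbb Z_p}.$$
This holds for every $p\mid d$. The equation is therefore soluble if and only if $d^2$ divides $(n-k)\,adb'$. The claim follows, since $ab'$ is prime to $d$. ∎ (Claim 5.3)

For fixed $k$, the claim forces $n=k$ or $d_n\le n+|k|$. By Fact 2.5, only finitely many $n$ qualify. This gives Item (1).

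Let $\psi(t)$ be the least $k\ge1$ with $a_{k^2}\ge t$. Since $\log a_{k^2}=ck^4+O(1)$, we have $\psi(a_{k^2})=k$ for large $k$, and $\psi(t)^4=O(\log t)$ for $t\ge2$. This gives Item (3).

For Item (2), take $n=k=\psi(t)$. By Proposition 3.1(2) and (5.2.1), all unknowns are bounded by $\exp(O(k^4))=t^{O(1)}$. ∎

### 5.2. Proof of Proposition 5.1

**Step 1: Slowing down the sequence.** Fix a Turing machine that prints the numerators and denominators of the sequence in binary. Let $(i_k,j_k)$ be the last pair completed within $k$ steps, or $(0,1)$ if there is none. Apart from initial terms, $(i_k/j_k)$ is the given sequence with each term repeated finitely often. We may thus assume that $\rho_k=i_k/j_k$.

The set $\{(k,i_k,j_k):k\in\mathbb N\}$ is elementary, and $i_k,j_k\le2^k$. By Fact 2.6 and Observation 2.1, it is the projection of the solution set of a quadratic system $\Delta(k,i,j)$. Moreover, there is an $h$ such that, for every large $k$, some solution is bounded by $\exp_h(k)$.

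**Step 2: The system.** The unknowns are $n_1=x$ and $n_2=y$, followed by $z,t_0,\dots,t_h,i,j$ and auxiliary unknowns. The conditions are
$$z=t_0^{\,C},\qquad \Gamma(t_l,t_{l-1})\ \text{ for }1\le l\le h,\qquad \Delta(t_h,i,j),$$
$$0\le y\le z^2,\qquad x\ge0,\qquad jx\le iy.$$
The first equation is made quadratic by Observation 2.1. Each subsystem has its own auxiliary unknowns.

**Step 3: Proof of Item (1).** If $t_h$ ranges over a finite set, then Lemma 5.2(1) confines $t_{h-1},\dots,t_0$ to finite sets, and hence also $z$ and $y$. Thus $t_h\to\infty$ as $y\to\infty$ in $S$. In addition, $0\le x\le\rho_{t_h}y$.

Consider a sequence in $S$ with $|n|\to\infty$. After passing to a subsequence, either $y$ is bounded or $y\to\infty$. In the first case $x$ is bounded, so $x^2/|n|^2\to0$. In the second case $\limsup x/y\le\rho$, and we conclude from $x^2/|n|^2\le x^2/(x^2+y^2)$.

**Step 4: Proof of Item (2).** Given a large $y$, set
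$$t_0:=\lceil y^{1/(2C)}\rceil,\qquad t_l:=\psi(t_{l-1}),\qquad k(y):=t_h,\qquad x:=\lfloor\rho_{k(y)}\,y\rfloor.$$
Then $z=t_0^{\,C}$ satisfies $y\le z^2$ and $z=O(\sqrt y)$. By Lemma 5.2(3), the number $k(y)$ tends to infinity, takes every large value, and satisfies $\exp_h(k(y))\le t_0$.

The systems $\Gamma(t_l,t_{l-1})$ therefore have solutions bounded by $t_0^{\,C}$, and $\Delta$ has a solution bounded by $t_0$. All coordinates other than $x$ and $y$ are $O(\sqrt y)$. ∎

## 6. Growth exponents — proof of Theorem 1.1

**Step 1: Necessity.** For integers $B$, the number $N_V(B)$ can be computed by enumeration. For large $B$, we can thus compute a rational number within $1/B$ of $\log N_V(B)/\log B$. This sequence has upper limit $\beta(V)$. It converges to $\alpha$ if $N_V(B)=B^{\alpha+o(1)}$.

**Step 2: Construction.** Conversely, let $(\alpha_k)$ be a computable sequence with upper limit $\alpha$. Choose rational numbers $0<\gamma_0<\alpha<\gamma'<\gamma_1$. Replacing each term by the nearest point of $[\gamma_0,\gamma']$, we may assume that all $\alpha_k$ lie in this interval. The function
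$$\varphi(s):=\gamma_0+(\gamma_1-\gamma_0)\frac{s^2}{1+s^2}$$
is an increasing homeomorphism $[0,\infty)\to[\gamma_0,\gamma_1)$. Compute rational numbers $\rho_k\ge0$ within $1/(k+1)$ of
$$\varphi^{-1}(\alpha_k)=\sqrt{(\alpha_k-\gamma_0)/(\gamma_1-\alpha_k)}.$$
The sequence $(\rho_k)$ is bounded and has upper limit $\rho:=\varphi^{-1}(\alpha)$. It converges if $(\alpha_k)$ does.

Let $S$ be given by Proposition 5.1, and let $V$, $\pi$ and $\lambda$ be given by Proposition 4.1.

**Step 3: Upper bound.** Let $\varepsilon>0$. By (4.1.2) and Proposition 5.1(1), all but finitely many $n\in S$ satisfy
$$\log\#\pi^{-1}(n)\le(\alpha+\varepsilon)\lambda|n|^2.$$
By (4.1.1), a fibre contributes to $N_V(B)$ only if $\lambda|n|^2\le\log B+O(1)$. Hence
$$N_V(B)=O\bigl(B^{\alpha+\varepsilon}(\log B)^{r/2}\bigr).$$

**Step 4: Lower bound.** Let $B_y$ be the largest norm of a point in $\pi^{-1}(n(y))$. Propositions 4.1 and 5.1(2) give
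$$\log B_y=\lambda\bigl(1+\rho_{k(y)}^2+o(1)\bigr)y^2,\qquad \log N_V(B_y)\ge\bigl(\varphi(\rho_{k(y)})+o(1)\bigr)\log B_y.$$
Since $k(y)$ takes every large value, we find $\beta(V)=\alpha$.

If $(\alpha_k)$ converges, then $\log B_y\sim\lambda(1+\rho^2)y^2$. For every large $B$, we can then choose $y$ with $B_y\le B$ and $\log B_y\sim\log B$. This gives $N_V(B)=B^{\alpha+o(1)}$.

Finally, Lemma 4.2 replaces $V$ by a smooth, geometrically irreducible quartic hypersurface. ∎

*Proof of Corollary 1.3.* Among the closed $\mathbb Q$-subvarieties of $V$ with growth exponent $\alpha$, choose a minimal one, $Z$. The exponent of a finite union is the largest exponent of its members. Thus $Z$ is irreducible, and $Z(\mathbb Z)$ is Zariski dense by minimality. Having dense rational points, $Z$ is geometrically irreducible. Every proper closed subset of $Z$ has smaller exponent, so its complement has exponent $\alpha$. ∎

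## 7. Intermediate growth — proof of Theorem 1.5

**Step 1: The integer points.** Set $\eta:=1+\sqrt2$ and write $\eta^n=x_n+y_n\sqrt2$ for $n\in\mathbb Z$. The solutions of $x^2-2y^2=-1$ are the pairs $\pm(x_n,y_n)$ with $n$ odd, and $y_n$ is then odd. We have
$$2x_n+3y_n=y_{n+2},\qquad \gcd(y_n,y_m)=y_{\gcd(n,m)}.$$
Since $|y_n|$ is strictly increasing in $|n|$, it follows for odd $n$ that $y_ny_{n+2}$ divides $y_m$ if and only if $n(n+2)$ divides $m$. Obtaining a square from divisibility in this way is a device of Julia Robinson [Rob49].

Up to two signs, an integer point of $V$ thus consists of odd integers $n$ and $m$ with $n(n+2)\mid m$, together with a representation of $y_n^2$ as a sum of four squares. Here $X=\pm x_m$. By Fact 2.2,
$$\log r_4(y_n^2)=2|n|\log\eta+O\bigl(\log(2+|n|)\bigr).$$

**Step 2: Counting.** Put $L:=\log B/\log\eta$. The number $m$ is odd, hence non-zero. A point of norm at most $B$ therefore satisfies
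$$|n(n+2)|\le|m|\le L+O(1).$$
There are $O(L^2)$ such pairs, and all have $|n|\le\sqrt L+O(1)$.

Conversely, let $n$ be the largest odd integer with $m:=n(n+2)\le L$. Then $n=\sqrt L+O(1)$, and all points belonging to $(n,m)$ have norm at most $\eta^m\le B$. Hence
$$\log N_V(B)=2\sqrt L\,\log\eta+O(\log L).\qquad∎$$
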